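\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Symmetric Equations without Thomae's Formulas]
{Jacobian Nullwerte and Symmetric Equations without Thomae's Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu\`ardia showed how Jacobian Nullwerte recover a symmetric equation and
algebraic differential forms of a hyperelliptic curve from its normalized
period matrix. We give a short proof, in every genus, that uses neither of
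Thomae's formulas. They are replaced by one quotient of theta functions on
the curve, examined at the Weierstrass points.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A hyperelliptic curve is determined by its normalized period matrix $Z$, and
for computations one wants formulas that turn $Z$ into an equation. The
traditional formulas use even Thetanullwerte. Gu\`ardia \cite{Guardia} gave a
solution in terms of Jacobian Nullwerte, the determinants formed with
gradients of odd theta functions. His main result says that the cross-ratios
of the branch points are double ratios of Jacobian Nullwerte, and compares
these with quotients of Thetanullwerte \cite[Corollary 8.3]{Guardia}. This
gives a symmetric equation of the curve, and the same gradients give the
periods of algebraic differential forms \cite[\S 7]{Guardia}. In genus two the
result is sharper: four simple ratios of Jacobian Nullwerte are the non-zero
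roots of a symmetric equation, with no rescaling
\cite[Theorem 9.1]{Guardia}.

The proof in \cite{Guardia} has three sources. The cross-ratios come from the
Riemann singularity theorem and hyperplane sections of the canonical curve,
following \cite{Guardia02}. The algebraicity of the differential forms comes
from the theory of theta embeddings \cite{Weil}, \cite{Shimura}. The
comparison with Thetanullwerte and the symmetry of the genus two equation come
from Thomae's formulas for theta constants and for their derivatives
\cite{Thomae}.

As Gu\`ardia points out, one can also work with Thomae's formulas throughout,
and they have since received elementary treatments. Eisenmann and Farkas
\cite{EF} prove the first formula up to its common factor. The derivative
formula is treated in \cite{ER}, \cite{Eilers} and \cite[\S 1]{EKZ}. The last
two papers identify a theta quotient in $g$ variable points, find its constant
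from the first formula, invert the Jacobian matrix of the Abel map, and let the
$g$ points tend to branch points. This is the shortest earlier route to the
whole of Gu\`ardia's result that we know.

None of these steps is needed. Riemann's theorem on the zeros of a theta
function shows that a certain squared theta quotient in \emph{one} variable
point is a constant times $(x-\alpha_m)/(x-\alpha_n)$, where
$\alpha_m,\alpha_n$ are branch points (Lemma \ref{key}). For this quotient
the Weierstrass points are of three kinds. Where neither theta function
vanishes, we read off the comparison with Thetanullwerte. Where exactly one
vanishes, we get the algebraicity of the differential forms. Where both
vanish, we get the symmetry in genus two. The determinants need no
computation: as functions of their first row, they are multiples of evaluation
at a branch point.

The tools are classical. Evaluating theta quotients at branch points is the
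method of \cite[Chapter VII]{FK} and \cite{EF}, and our proof of Theorem
\ref{main}\,b) is an instance of it. The differential attached to an odd theta
function is in \cite[Chapter I]{Fay}, and in genus two its relation with the
branch points goes back to Bolza (see \cite{Eilers}). Eliminating a constant
by a half-period translation is an old device from elliptic functions. Identity
\eqref{prime} is a case of the fact that the prime form does not depend on the
odd characteristic used to define it \cite[Chapter II]{Fay}. Our contribution
is the direct derivation of Gu\`ardia's results from these tools. It does not
give the factor common to Thomae's two formulas, which plays no part in those
results.

Section \ref{prelim} fixes the notation and states the facts that we quote.
Section \ref{along} studies theta functions along the curve, and section
\ref{algebraic} deals with fields of definition. The result for arbitrary
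genus is proved in section \ref{general}, where we also correct three small
slips in its statement in the arXiv version of \cite{Guardia}, whose numbering
we follow. Section \ref{two} proves the genus two theorem. The last section,
which the proofs do not use, explains how to find the required characteristics
from $Z$ alone when $g\ge3$.

\section{Preliminaries on hyperelliptic curves and theta functions}
\label{prelim}

\subsection{The curve and its symmetric models}

Let
$$
C:\ y^2=f(x)=(x-\alpha_1)\cdots(x-\alpha_{2g+2})
$$
be a complex hyperelliptic curve of genus $g\ge2$, with Weierstrass points
$W_i=(\alpha_i,0)$. Its holomorphic differentials are the forms $p(x)\,dx/y$
with $\deg p\le g-1$. At $W_k$ the function $y$ is a local parameter and
$dx/y=2\,dy/f'(x)$, so such a form vanishes at $W_k$ exactly when
$p(\alpha_k)=0$. The cross-ratios of the branch points are
$$
\mu_{mnrs}=\frac{(\alpha_m-\alpha_r)(\alpha_n-\alpha_s)}
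{(\alpha_m-\alpha_s)(\alpha_n-\alpha_r)}.
$$
A \emph{symmetric model} of $C$ is a model $Y^2=X\prod_r(X-\ell_r)$ whose $2g$
non-zero roots, the \emph{symmetric roots}, have product $\pm1$. Its
\emph{symmetric discriminant} is $\prod_{r<s}(\ell_r-\ell_s)^2$.

For a set of indices $I\subset\{1,\dots,2g+2\}$, with complement $I^c$, put
$$
W_I=\sum_{i\in I}W_i,\qquad F_I(x)=\prod_{i\in I}(x-\alpha_i).
$$
Juxtaposition denotes symmetric difference: $Ik$ is $I$ with $k$ added if it is
absent and removed if it is present. \emph{The letter $S$ always denotes a set
of $g-1$ indices, and $T$ a set of $g+1$ indices.}

Fix a symplectic basis $a_j,b_j$ of $H_1(C,\Z)$, and let $v_1,\dots,v_g$ be the
holomorphic differentials with period matrix $(1_g|Z)$. For $P,Q\in C$ we write
$P-Q$ for the vector $(\int_Q^Pv_j)_j$ and for its class in
$J(C)=\C^g/(\Z^g+Z\Z^g)$. When $P$ tends to $Q$ we integrate along a short
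path.

\subsection{Theta functions and Jacobian Nullwerte}

For a characteristic $\eps=(\eps',\eps'')\in\frac12\Z^{2g}$ let
$$
\theta[\eps](z)=\sum_{\nu\in\Z^g+\eps'}
\exp\bigl(\pi i\,{}^t\nu Z\nu+2\pi i\,{}^t\nu(z+\eps'')\bigr),
\qquad \theta=\theta[0].
$$
Up to sign, this function depends only on the two-torsion point
$w=Z\eps'+\eps''$ of $J(C)$. We fix one $\eps$ for each $w$ and write
$\theta[w]$. It is even or odd according to the sign
$e(w)=(-1)^{4\,{}^t\eps'\eps''}$. The formula for $e$ shows that
$\langle w,w'\rangle=e(w+w')e(w)e(w')$ is multiplicative in each variable, and
that $\langle w,w\rangle=1$.

Let $J[w_1,\dots,w_g]$ be the matrix with rows $\grad\theta[w_i](0)$. Its
determinant $[w_1,\dots,w_g]$ is a \emph{Jacobian Nullwert}.

Completing the square in the series gives, for $\delta\in\frac12\Z^{2g}$,
\begin{equation}\label{series}
\theta[\eps](z+Z\delta'+\delta'')=
e^{-\pi i\,{}^t\delta'Z\delta'-2\pi i\,{}^t\delta'(z+\delta''+\eps'')}\,
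\theta[\eps+\delta](z).
\end{equation}
In particular $\theta[w](z)$ and $\theta(z+w)$ differ by a nowhere vanishing
factor. In a squared quotient $(\theta[\eps]/\theta[\eta])^2$ the exponentials
in \eqref{series} leave only the sign $(-1)^{4\,{}^t\delta'(\eps''-\eta'')}$.
This sign is $1$ for integral $\delta$, and it is the parity of $\delta$ for
$\delta=\eps-\eta$. Hence
$$
q[w,w']=\bigl(\theta[w]/\theta[w']\bigr)^2
$$
is a meromorphic function on $J(C)$, and for $u\in J(C)[2]$ we have
\begin{gather}
q[w,w'](z+u)=\pm\, q[w+u,w'+u](z),\label{shift}\\
q[w,w'](z)\cdot q[w,w'](z+w+w')=e(w+w').\label{invert}
\end{gather}

\subsection{Riemann's theorem and the two-torsion points}

We use Riemann's theorem in the following form (\cite[VI.3]{FK},
\cite[Chapter I]{Fay}). There is a divisor class $\Delta$, with $2\Delta$
canonical, such that the map $\Pi(D)=D-\Delta\in J(C)$ on divisors of degree
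$g-1$ has these properties:
\begin{itemize}
\item[(R1)] If $D$ is effective of degree $g-1$, then $\theta(\Pi(D))=0$.
\item[(R2)] If $D$ is effective of degree $g$ and no non-zero holomorphic
differential vanishes on $D$, then $P\mapsto\theta(\Pi(D-P))$ is not
identically zero, and its divisor of zeros is $D$.
\end{itemize}

For $|I|\equiv g-1\pmod 2$ put
$$
w_I=\Pi\bigl(W_I+(g-1-|I|)W_k\bigr),\qquad \theta_I=\theta[w_I].
$$
The divisors $2W_k$ are linearly equivalent and $(2g-2)W_k$ is canonical. So
$w_I$ is a two-torsion point that does not depend on $k$, and
$$
w_{Ijk}=w_I+(W_j-W_k).
$$
Every two-torsion point is of the form $w_I$, and $w_I=w_{I'}$ exactly when
$I'$ is $I$ or $I^c$ \cite[p.~13]{Fay}. Inside a Jacobian Nullwert we
abbreviate $w_S$ to $S$.

\section{Theta functions along the curve}
\label{along}

\begin{lemma}\label{zeros}
If $U$ is a set of $g$ indices and $k$ is any index, the divisor of zeros of
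$P\mapsto\theta_{Uk}(P-W_k)$ is $W_U$.
\end{lemma}

\begin{proof}
We have $w_{Uk}=\Pi(W_U-W_k)$. So $\theta_{Uk}(P-W_k)=\pm\theta_{Uk}(W_k-P)$
has the same zeros as $\theta(\Pi(W_U-P))$. Property (R2) applies, because a
non-zero polynomial of degree at most $g-1$ cannot have $g$ roots.
\end{proof}

Let
$$
h_I=\sum_{j=1}^g\frac{\partial\theta_I}{\partial z_j}(0)\,v_j
$$
be the holomorphic differential whose vector of $a$-periods is
$\grad\theta_I(0)$. By the chain rule, its value at a point $Q$ is the
differential of $P\mapsto\theta_I(P-Q)$ at $P=Q$.

\begin{lemma}\label{gradient}\quad
\begin{itemize}
\item[a)] For each $S$ there is a constant $c_S\ne0$ with
$h_S=c_SF_S(x)\,dx/y$.
\item[b)] The two-torsion points with $\theta[w](0)\ne0$ are the $w_T$. Those
with $\grad\theta[w](0)\ne0$ are the $w_S$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $k\in S$ the divisor $W_S-W_k+P$ is effective, so $\theta_S(P-W_k)$
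vanishes identically by (R1), and $h_S(W_k)=0$. Thus $h_S$ is a constant
multiple of $F_S\,dx/y$. For $k\notin S$, Lemma \ref{zeros} with $U=Sk$ shows
that $\theta_S(P-W_k)$ has a simple zero at $W_k$. Thus $h_S\neq0$.

b) Lemma \ref{zeros} with $k\in T$, $U=Tk$ and $P=W_k$ gives $\theta_T(0)\ne0$.
So $\theta_T$ is even, and by a) $\theta_S$ is odd. The remaining points are
the $w_I$ with $|I|\le g-3$. For these, $W_I+(g-2-|I|)W_k+P$ is effective for
every $k$, so $\theta_I(P-W_k)$ vanishes identically. Hence $\theta_I(0)=0$,
and $h_I=0$ because it vanishes at every $W_k$.
\end{proof}

The next identity takes the place of Thomae's formulas.

\begin{lemma}\label{key}
Let $m\ne n$ be indices outside $S$. There is a constant $c\ne0$ such that, for
every index $k$,
$$
\left(\frac{\theta_{Smk}(P-W_k)}{\theta_{Snk}(P-W_k)}\right)^2
=\pm\,c\,\frac{x(P)-\alpha_m}{x(P)-\alpha_n}.
$$
\end{lemma}

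\begin{proof}
The left side is a meromorphic function on $C$. By Lemma \ref{zeros} its
divisor is $2W_{Sm}-2W_{Sn}=2W_m-2W_n$, which is the divisor of
$(x-\alpha_m)/(x-\alpha_n)$. Replacing $k$ by $j$ adds the two-torsion point
$W_k-W_j$ to the argument and to both characteristics. By \eqref{shift} this
changes at most the sign.
\end{proof}

\section{Algebraic differential forms}
\label{algebraic}

Put $L=\Q(\alpha_1,\dots,\alpha_{2g+2})$. The first assertion below is a form
of \cite[Theorem 4.4]{Guardia}, obtained there by dividing Thomae's two
formulas.

\begin{proposition}\label{constant}
If $T=Smn$, then
$$
\left(\frac{2c_S}{\theta_T(0)}\right)^4=e(W_m-W_n)\,
\frac{F_{T^c}(\alpha_m)F_{T^c}(\alpha_n)}{F_S(\alpha_m)F_S(\alpha_n)}.
$$
For arbitrary $S$ and $T$ we have $(c_S/\theta_T(0))^4\in L^*$.
\end{proposition}

\begin{proof}
Put $\kappa=2c_S/\theta_T(0)$ and $q=q[w_S,w_T]$. By Lemma \ref{key} with
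$k=m$, the function $q(P-W_m)$ is a constant multiple of
$(x-\alpha_m)/(x-\alpha_n)$. Near $W_m$, using Lemma \ref{gradient}\,a),
$$
q(P-W_m)=\Bigl(\frac{\kappa F_S(\alpha_m)}{f'(\alpha_m)}\Bigr)^2y^2+O(y^3),
\qquad x-\alpha_m=\frac{y^2}{f'(\alpha_m)}+O(y^3).
$$
Since $f'(\alpha_m)=(\alpha_m-\alpha_n)F_S(\alpha_m)F_{T^c}(\alpha_m)$, this
gives
$$
q(P-W_m)=\kappa^2\,\frac{F_S(\alpha_m)}{F_{T^c}(\alpha_m)}\cdot
\frac{x-\alpha_m}{x-\alpha_n}.
$$
Multiply this by the same identity with $m$ and $n$ exchanged. As
$w_S+w_T=W_m-W_n$, the left sides have product $e(W_m-W_n)$ by \eqref{invert}.
This proves the formula.

It follows that $c_S^4$ and $\theta_T(0)^4$ have the same class in $\C^*/L^*$
whenever $S\subset T$. Two sets $S$ that differ by the exchange of one index
lie in a common $T$, so all these classes coincide.
\end{proof}

We can take $L$ inside a finite extension of the field of moduli $K$ of $C$,
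which is the fixed field of the automorphisms $\sigma$ of $\C$ with
$C^\sigma\simeq C$. Indeed, $C$ determines its branch set up to a M\"obius
transformation. So these $\sigma$ permute the finitely many $\mu_{mnrs}$, which
are therefore algebraic over $K$. If the coordinate $x$ is chosen with
$\alpha_1,\alpha_2,\alpha_3$ rational and all $\alpha_i$ finite, the
$\mu_{mnrs}$ generate $L$.

\section{Symmetric equations from Jacobian Nullwerte}
\label{general}

For each index $r$ choose a list $\Sigma_r=(S_2,\dots,S_g)$ of sets containing
$r$ such that $F_{S_2},\dots,F_{S_g}$ are linearly independent. For example,
take a set $B$ of $g-1$ indices other than $r$, and the sets $Bir$ for
$i\in B$. Their polynomials are independent because, for $i,j\in B$, we have
$F_{Bir}(\alpha_j)\ne0$ exactly when $i=j$.

\begin{theorem}[Gu\`ardia]\label{main}
Let $m,n,r,s$ be distinct indices.
\begin{itemize}
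\item[a)] For every set $A$ of $g-2$ indices other than $m,n,r,s$,
$$
\mu_{mnrs}=\frac{[Am,\Sigma_r]\,[An,\Sigma_s]}{[Am,\Sigma_s]\,[An,\Sigma_r]},
$$
and the four Jacobian Nullwerte are non-zero.
\item[b)] For every set $S$ of $g-1$ indices other than $m,n,r,s$, this double
ratio also equals
$$
\pm\left(\frac{\theta_{Smr}(0)\,\theta_{Sns}(0)}
{\theta_{Sms}(0)\,\theta_{Snr}(0)}\right)^2.
$$
\item[c)] If $\lambda^{2g}\prod_{k\ne m,n}\mu_{mnks}=\pm1$, where
$\mu_{mnss}=1$, then
$$
Y^2=X\prod_{k\ne m,n}(X-\lambda\mu_{mnks})
$$
is a symmetric model of $C$.
\item[d)] Let $w_0,\dots,w_g$ be two-torsion points with $\theta[w_0](0)\ne0$
and $[w_1,\dots,w_g]\ne0$, and put
$$
\Omega=\frac1{\theta[w_0](0)}\,J[w_1,\dots,w_g].
$$
Then $\Omega\,(1_g|Z)$ is the period matrix of a basis of holomorphic
differentials defined over an extension of $L$ generated by $g$ fourth roots.
For a suitable model of $C$, this basis is defined over a finite extension of
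the field of moduli.
\end{itemize}
\end{theorem}

\begin{proof}
a) Identify a polynomial $p$ of degree at most $g-1$ with the vector of
$a$-periods of $p\,dx/y$. This is an isomorphism onto $\C^g$, and it takes
$c_SF_S$ to $\grad\theta_S(0)$. The $g-1$ rows given by $\Sigma_r$ form a basis
of the hyperplane $p(\alpha_r)=0$. The determinant with these rows and a
variable first row $p$ is a linear form with that hyperplane as its kernel, so
it equals $\gamma_r\,p(\alpha_r)$ for some $\gamma_r\ne0$. Therefore
$$
[S,\Sigma_r]=\gamma_r\,c_S\,F_S(\alpha_r)\qquad\text{for every }S.
$$
In the double ratio the non-zero factors $\gamma_r$, $\gamma_s$, $c_{Am}$,
$c_{An}$, $F_A(\alpha_r)$ and $F_A(\alpha_s)$ cancel, leaving $\mu_{mnrs}$.

b) Apply Lemma \ref{key} with $k=r$, $P=W_r$ and with $k=s$, $P=W_s$, and
divide. The four Thetanullwerte are non-zero by Lemma \ref{gradient}\,b).

c) The M\"obius transformation
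$$
X=\lambda\,\frac{(\alpha_m-x)(\alpha_n-\alpha_s)}
{(\alpha_m-\alpha_s)(\alpha_n-x)}
$$
sends $\alpha_m$, $\alpha_n$ and $\alpha_k$ to $0$, $\infty$ and
$\lambda\mu_{mnks}$.

d) By Lemma \ref{gradient}\,b) we have $w_0=w_T$ and $w_i=w_{S_i}$ for some
$T,S_1,\dots,S_g$. The rows of the invertible matrix $\Omega$ are the
$a$-periods of the forms
$$
\frac{h_{S_i}}{\theta_T(0)}=\frac{c_{S_i}}{\theta_T(0)}\,
F_{S_i}(x)\frac{dx}{y}.
$$
Now apply Proposition \ref{constant} and the paragraph after it.
\end{proof}

\begin{remarks}\label{slips}
The configuration of \cite[Corollary 8.3]{Guardia} is the case
$m,n\le g<r,s$ and $A=\{1,\dots,g\}\setminus\{m,n\}$, with $\Sigma_r$ and
$\Sigma_s$ built from $B=\{2,\dots,g\}$. Three corrections are needed when
comparing the statements.
\begin{itemize}
\item[a)] The point called $w_m$ there comes from the divisor that
\emph{omits} $W_m$, so it is our $w_{An}$. The double ratio printed in that
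corollary is therefore $\mu_{nmrs}=\mu_{mnrs}^{-1}$, and $w_m,w_n$ should be
exchanged in it.
\item[b)] The divisor $D'$ in its second part has $g$ points, so the degree of
$D'+W_m+W_r$ has the wrong parity. One point of $D'$ must be dropped, or used
as base point. Any choice gives an admissible $S$.
\item[c)] In \cite[\S 7 and Theorem 9.1]{Guardia} the matrix $\Omega$ has an
extra factor $1/2\pi i$. With that factor it is the matrix of the integrals
$\frac1{2\pi i}\int_{a_j}$ of our algebraic forms. If periods are plain
integrals the factor must be omitted, since $\pi$ is transcendental.
\end{itemize}
\end{remarks}

\section{Curves of genus two}
\label{two}

Let $g=2$. The six odd two-torsion points are the $w_i=w_{\{i\}}=\Pi(W_i)$, so
any numbering of them comes from a numbering of the Weierstrass points. The ten
even ones are the $w_T$. The equality $w_{\{1,2,3\}}=w_{\{4,5,6\}}$ reads
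\begin{equation}\label{sum}
w_1+w_2+\dots+w_6=0.
\end{equation}

\begin{theorem}[Gu\`ardia]\label{genus2}
Let $C$ have genus two and field of moduli $K$, and number its odd two-torsion
points $w_1,\dots,w_6$ in any way.
\begin{itemize}
\item[a)] For each even $w_0$, the matrix $\Omega=J[w_1,w_2]/\theta[w_0](0)$ is
invertible. It is the matrix of $a$-periods of a basis of holomorphic
differentials defined over a finite extension of $K$.
\item[b)] For each $j$, the equation
$\grad\theta(w_j)\,\Omega^{-1}\,{}^t(X_1,X_2)=0$ defines the point
$([w_1,w_j]:[w_2,w_j])$ of $\P^1$, whatever $w_0$ is.
\item[c)] The ratios $\ell_j=[w_1,w_j]/[w_2,w_j]$ are $0$ and $\infty$ for
$j=1,2$, and are algebraic over $K$ for $j\ge3$.
\item[d)] Over a finite extension of $K$, the equation
$$
Y^2=X(X-\ell_3)(X-\ell_4)(X-\ell_5)(X-\ell_6)
$$
is a symmetric model of $C$. More precisely,
$\ell_3\ell_4\ell_5\ell_6=e(w_1+w_2)$.
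\item[e)] Its symmetric discriminant is
$$
\frac{[w_1,w_2]^{16}}
{\bigl([w_1,w_3][w_1,w_4][w_1,w_5][w_1,w_6]\bigr)^4}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Write $[ij]=[w_i,w_j]$, and let $d\ne0$ be the determinant of the $a$-periods
of $dx/y$ and $x\,dx/y$. Since $h_i=c_i(x-\alpha_i)\,dx/y$, we have
$[ij]=d\,c_ic_j(\alpha_j-\alpha_i)$. This is non-zero for $i\ne j$, and
\begin{equation}\label{coordinate}
\ell_j=t(W_j),\qquad\text{where}\quad
t=\frac{h_1}{h_2}=\frac{c_1}{c_2}\cdot\frac{x-\alpha_1}{x-\alpha_2}.
\end{equation}

a) This is Theorem \ref{main}\,d), since $\theta[w_0](0)\ne0$ and $[12]\ne0$.

b) Let $\grad\theta[w_j](0)=(\xi_1,\xi_2)$. As $\theta(w_j)=0$, the vector
$\grad\theta(w_j)$ is a non-zero multiple of this one by \eqref{series}. The
solution is therefore $\Omega\,{}^t(\xi_2,-\xi_1)$, which is proportional to
${}^t([1j],[2j])$.

c) Choose the model with $L$ algebraic over $K$. By Proposition \ref{constant}
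we have $(c_1/c_2)^4\in L$, and we conclude by \eqref{coordinate}.

d) By \eqref{coordinate}, the change of coordinate $X=t$ gives this model over
a finite extension of $K$. It remains to compute the product of the roots. Put
$q=q[w_1,w_2]$ and let $k\ge3$. By Lemma \ref{key} with $S=\{k\}$, $m=1$ and
$n=2$, the function $q(P-W_k)$ is a constant multiple of $t(P)$. As $P\to W_k$
it tends to $(h_1/h_2)(W_k)^2=\ell_k^2$, by l'H\^opital's rule. So the constant
is $\ell_k$, and
\begin{equation}\label{prime}
q(W_j-W_k)=\ell_j\ell_k\qquad(j,k\ge3,\ j\ne k).
\end{equation}
Neither $\theta[w_1]$ nor $\theta[w_2]$ vanishes at these points, by Lemma
\ref{zeros}. By \eqref{sum}, the points $W_3-W_4$ and $W_5-W_6$ differ by
$w_1+w_2$. Hence \eqref{invert} gives
$\ell_3\ell_4\cdot\ell_5\ell_6=e(w_1+w_2)$.

e) Put $R_i=\prod_{j\ne i}[ij]$. Part d) says that $R_2=-e(w_1+w_2)R_1$. Since
the numbering is arbitrary and the $w_j$ are odd, we get
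$R_j=-\langle w_1,w_j\rangle R_1$ for all $j\ge2$. By \eqref{sum},
$\prod_{j\ge2}\langle w_1,w_j\rangle=\langle w_1,w_1\rangle=1$. There are
fifteen pairs $i<j$, so
$$
\prod_{i<j}[ij]^2=-R_1R_2\cdots R_6=R_1^6.
$$
Let $p=\prod_{j\ge3}[1j]$, which equals $\pm\prod_{j\ge3}[2j]$ by d). Then
$R_1=[12]\,p$, and dividing by $[12]^2p^4$ gives
$\prod_{3\le i<j}[ij]^2=[12]^4p^2$. The Pl\"ucker relation gives
$\ell_i-\ell_j=[12][ij]/([2i][2j])$. Therefore
$$
\prod_{3\le i<j}(\ell_i-\ell_j)^2
=\frac{[12]^{12}\cdot[12]^4p^2}{p^6}=\frac{[12]^{16}}{p^4}.\qedhere
$$
\end{proof}

\section{Curves of genus three and higher}
\label{higher}

To apply Theorem \ref{main} to a hyperelliptic period matrix $Z$, one must know
which two-torsion point is $w_I$, for some numbering of the Weierstrass points.
In genus two there is nothing to do, and genus three is treated in
\cite[\S 10]{Guardia}. The following procedure works for every $g\ge3$. It uses
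only the set $\E$ of two-torsion points with $\theta[w](0)\ne0$.

\begin{proposition}
Let $g\ge3$, and let $M$ be the set of non-zero $u\in J(C)[2]$ for which
$|\E\cap(\E+u)|$ is largest.
\begin{itemize}
\item[a)] There are $u_1,\dots,u_{2g+1}\in M$ with $u_i+u_j\in M$ for all
$i\ne j$.
\item[b)] Take any such family and put $u_{2g+2}=0$. There is a unique point
$w_*$ such that $w_*+\sum_{i\in T}u_i\in\E$ for all $T$. For a suitable
numbering of the Weierstrass points, $w_I=w_*+\sum_{i\in I}u_i$ whenever
$|I|\equiv g-1\pmod2$.
\end{itemize}
\end{proposition}

\begin{proof}
Every two-torsion point is $u=\sum_{i\in V}(W_i-W_1)$ for a set $V$ of even
size $2j\le g+1$, unique up to complement. By Lemma \ref{gradient}\,b), the
point $w_T+u=w_{TV}$ lies in $\E$ exactly when $|T\cap V|=j$. Hence
$$
|\E\cap(\E+u)|=\tfrac12\,\beta_j\,\beta_{g+1-j},\qquad
\beta_j=\binom{2j}{j}.
$$
The ratio $\beta_{j+1}/\beta_j=4-2/(j+1)$ is strictly increasing, so this count
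is strictly decreasing for $0\le j\le(g+1)/2$. Thus no non-zero translation
preserves $\E$, and $M$ consists of the points $W_i-W_k$ with $i\neq k$.

Since $g\ge3$, two distinct points of $M$ have their sum in $M$ exactly when
their pairs of indices meet. More than three pairs that meet two by two have a
common index. So the families in a) are precisely the $u_i=W_i-W_{2g+2}$, for
the various numberings. The formula for $w_I$ then holds with
$w_*=\Pi((g-1)W_{2g+2})$. A second choice of $w_*$ would differ from this one
by a translation preserving $\E$.
\end{proof}

For example, let $g=3$ and let $m,n,r,s,k$ be distinct. Theorem
\ref{main}\,a) with $A=\{k\}$ and $B=\{k,n\}$ gives
$$
\mu_{mnrs}=\frac{[w_{mk},w_{kr},w_{rn}]\,[w_{nk},w_{ks},w_{sn}]}
{[w_{mk},w_{ks},w_{sn}]\,[w_{nk},w_{kr},w_{rn}]},
\qquad w_{ij}=\Pi(W_i+W_j).
$$
This is \cite[Lemma 10.1]{Guardia}, up to the inversion noted in Remarks
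\ref{slips}\,a).

\end{document}
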